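\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Thermalization in polynomial time of two-band bosons under repeated sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a few bosons in two tilted Bloch bands indicate thermalization when the tilt is swept through a tunneling resonance. Here thermalization is proved for arbitrarily large systems and every initial state, provided that the sweep is repeated and that the uniform tilt and interaction strength are each switched at a random instant of the cycle. For any nonzero interaction, the first $r$ moments of the propagator approach those of the circular unitary ensemble in a time polynomial in $r$ and in the numbers of atoms and sites. With on-site interband coupling and an odd number of sites, switching the tilt alone suffices. Closed expressions follow for equilibrium observables, interband entanglement, and the echo after a reversed protocol.
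\end{abstract}

\maketitle

\section{Introduction}

An isolated many-body system evolves unitarily, and yet it usually appears to forget its initial state. For a given Hamiltonian this is hard to establish, and it is harder still to say how long it takes. The Hilbert space grows exponentially with the number of constituents, so simulations stop at a few particles.

Ultracold atoms in tilted optical lattices offer a concrete setting for this question \cite{Ploetz,PMW13}. Parra-Murillo, Madro\~nero and Wimberger \cite{PMW14} swept the force in a two-band Bose-Hubbard model across a tunneling resonance. For up to seven atoms on five sites, they found numerically that states delocalize, that four observables approach microcanonical values, and that sweeping back does not restore the initial state. The effect was tied to a chaotic spectrum and a suitable sweep rate. Further numerical studies followed \cite{PMW15,Cosme}.

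Rigorous results exist in neighboring settings. For static Hamiltonians, thermalization has been proved for certain observables and classes of initial states \cite{static}. Controllable systems under random driving converge to the Haar measure on the unitary group \cite{Banchi,Lykov}, and random quenches in Hubbard models have been studied numerically \cite{Vermersch}. Convergence times polynomial in the size of a many-body system are known when the individual gates or couplings are random \cite{circuits,HLT}, also with conservation laws \cite{LZL,LiangZhu,Yada} or with a large repeated unit cell \cite{Schuster}. For global fields, Hu \emph{et al.}\ \cite{Hu} proved universality, including that of bosons in superlattices, and Scholin \emph{et al.}\ \cite{Scholin} proved exponential convergence on the accessible group. Both papers leave open how efficient the randomization is.

Here we prove a polynomial convergence time for the Hamiltonian of Ref.~\cite{PMW14}. The drive is spatially uniform, the interaction is always on, and at most two random numbers are drawn per sweep. We know of no earlier bound of this kind for an interacting lattice system. After defining the model and the protocol, we derive the rate at which the propagator diffuses. We then obtain the thermalization of all observables, the purity of one band, and the irreversibility of the dynamics.

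\section{Two-band system and sweep protocol}

For $N\ge2$ bosons on a ring of $L\ge3$ sites, the Hamiltonian of Ref.~\cite{PMW14} is
\begin{equation}\label{H}
H=T(\phi)+gV+2\pi F D(\phi),\qquad \dot\phi=2\pi F,
\end{equation}
where $\phi$ is the Bloch phase and, with $\beta\in\{a,b\}$,
\begin{align*}
T&=-\sum_{l,\beta}\frac{J_\beta}{2}\big(e^{-i\phi}\beta^\dagger_{l+1}\beta_l+{\rm h.c.}\big)+\frac\Delta2\sum_l(n^b_l-n^a_l),\\
V&=\sum_{l,\beta}\frac{W_\beta}{2}\beta_l^{\dagger2}\beta_l^2+2W_x\sum_ln_l^an_l^b+\frac{W_x}{2}(Q+Q^\dagger),\\
D&=\sum_{l,\mu}C_\mu e^{-i\mu\phi}a^\dagger_{l+\mu}b_l+{\rm h.c.},\qquad Q=\sum_lb_l^{\dagger2}a_l^2 .
\end{align*}
The $C_\mu=C_{-\mu}$ are real, and finitely many are nonzero. We work in any one sector $\cH$ of total quasimomentum $\kappa$. Its dimension obeys $\cN\le2^{N+2L}$.

Each momentum $k\in(2\pi/L)\mathbb Z_L$ carries $\nu_k=n_k^a+n_k^b$ atoms. They form a spin of length $\nu_k/2$, with $S_k^+=b_k^\dagger a_k$ and $S^z_k=(n^b_k-n^a_k)/2$. In these variables
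\begin{align}
T&=\sum\nolimits_k\big[z(k+\phi)S_k^z-J\cos(k+\phi)\,\nu_k\big],\nonumber\\
D&=2\sum\nolimits_k\eta(k+\phi)S_k^x,\nonumber\\
Q&=\frac1L\sum_{k_1+k_2=k_3+k_4}b^\dagger_{k_1}b^\dagger_{k_2}a_{k_3}a_{k_4},\label{mom}
\end{align}
where $J=(J_a+J_b)/2$, $z(q)=\Delta+(J_a-J_b)\cos q$, and $\eta(q)=\sum_\mu C_\mu\cos\mu q$. Momenta are added modulo $2\pi$.

Let $\Omega$ be the basis of momentum Fock states of $\cH$. The states with given values of all $\nu_k$ form a \emph{block}, which has $\prod_k(\nu_k+1)\ge N+1\ge3$ elements. States of a block that differ only in $S^z_j$ form a \emph{$j$-line}.

One cycle of the protocol covers $0\le\phi\le\Theta$, with $\Theta$ a multiple of $2\pi$. Fix two smooth positive force profiles $F(\phi)$ and $\bar F(\phi)$ that differ everywhere on a closed interval $I\subset(0,\Theta)$ of positive length. Draw $s$ and $s'$ independently and uniformly from $I$. The force switches from $F$ to $\bar F$ at $\phi=s$, and the interaction strength switches from $g$ to $\bar g$ at $\phi=s'$. The cycle is then repeated with new $s,s'$. None of these data, and hence no bound on the duration of a cycle, depends on $N$ or $L$.

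For example, $F(\phi)=(F_{\rm in}^2+\dot F\phi/\pi)^{1/2}$ is the sweep of Ref.~\cite{PMW14}, which is linear in time. The choice $\bar F=F_{\rm in}$ resets it at a random moment after the resonance. Arbitrarily small steps are allowed too. If $\bar g=g$, the force is the only control.

\section{Diffusion on the unitary group}

For an operator $X$ on $\cH^{\otimes r}$ write $U\circ X=U^{\otimes r}XU^{\dagger\otimes r}$. Let $\Phi_rX=\Ex\,U\circ X$, where $U=U(s,s')$ is the propagator of one cycle. The corresponding Haar average $\Pi_r$ projects orthogonally onto the operators invariant under all unitaries. The relaxation rate is
\begin{equation}
\gamma_r=1-\|\Phi_r-\Pi_r\|,
\end{equation}
with the norm induced by the Hilbert-Schmidt norm $\|\cdot\|_2$. Since $\Phi_r\Pi_r=\Pi_r\Phi_r=\Pi_r$, after $m$ cycles
\begin{equation}\label{decay}
\|\Phi_r^m-\Pi_r\|\le e^{-m\gamma_r}.
\end{equation}

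\medskip
\noindent\textbf{Theorem.} \emph{Let $gW_x\ne0$ and $|J_a|\ne|J_b|$. Assume one of the following.}

\emph{(i) $\bar g\ne g$, and the zeroth and first Fourier coefficients of $z(q)^2\eta(q)$ are nonzero.}

\emph{(ii) $\bar g=g$, $L$ is odd, and $0<|C_0|<1/6$.}

\noindent\emph{Then, for all $r\ge1$,}
\begin{equation}\label{main}
\gamma_r\ge\frac1{K\,n^{p}},\qquad n=(N+L)\,r,
\end{equation}
\emph{where $p$ is an absolute constant. In case (i), and in case (ii) with $C_\mu=0$ for $\mu\neq0$, the constant $K$ depends only on the couplings and the protocol. Otherwise it may also depend on $L$.}
\medskip

The couplings used for the dynamics in Ref.~\cite{PMW14} meet the conditions of both cases. They have $J_a=0.038$, $J_b=-0.042$, $C_0=-0.097$, and give $z^2\eta\approx-0.0059+0.0033\cos q+\dots$. The model with $C_0$ alone is that of Ref.~\cite{Ploetz}. Some interaction is necessary, because for $g=\bar g=0$ every $\nu_k$ is conserved.

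The rest of this section proves Eq.~(\ref{main}). We show that a slowly relaxing operator almost commutes with the Hamiltonian, then with every spin $\bm S_k$, and finally with all unitaries. Below, $K$ and $p$ denote constants of the kind stated in the theorem, which may grow from line to line.

Take a Hermitian $X$ with $\|X\|_2=1$ and $\Pi_rX=0$, and set
\begin{equation}\label{eps}
\epsilon^2=1-\|\Phi_rX\|_2^2=\Ex\|U\circ X-\Phi_rX\|_2^2 .
\end{equation}
Since $\Phi_r$ and $\Pi_r$ preserve Hermiticity, it suffices to show $\epsilon\ge1/(Kn^p)$.

\subsection{Soft operators}

Let $I_0$ be the first half of $I$, and fix $s_0\in I_0$. Let $U_0(\phi)$ be the propagator without any switch. Then $Y=U_0(s_0)\circ X$ is again Hermitian and normalized, with $\Pi_rY=0$. For an operator $A$ on $\cH$ define
\begin{equation}
\cL_AY=\sum_{i=1}^r[A^{(i)},Y],\qquad\|A\|_Y=\|\cL_AY\|_2,
\end{equation}
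where $A^{(i)}$ acts on the $i$th copy. We call a family of operators \emph{soft} if its members obey, uniformly,
\begin{equation}
\|A\|\le Kn^p,\qquad\|A\|_Y\le Kn^p\epsilon^{1/p}.
\end{equation}

We have $\|\cL_A\|\le2r\|A\|$ and $\cL_{[A,B]}=[\cL_A,\cL_B]$. For Hermitian $B$, also $\|e^{iB}\circ Y-Y\|_2\le\|B\|_Y$. Consequently $\|A^\dagger\|_Y=\|A\|_Y$ and
\begin{align}
\|[A,B]\|_Y&\le2r\big(\|A\|\|B\|_Y+\|B\|\|A\|_Y\big),\nonumber\\
\|e^{iB}Ae^{-iB}\|_Y&\le\|A\|_Y+2r\|A\|\|B\|_Y,\label{rules}
\end{align}
with $B$ Hermitian in the second line. Softness is thus preserved by adjoints, commutators, such conjugations, and linear combinations or integrals of polynomial total weight.

It is also preserved by differentiating a family $A(s)$, $s\in I_0$, with $\|A''\|\le Kn^p$. Indeed, Taylor's formula gives
\[
\|A'(s)\|_Y\le\frac2h\max\|A\|_Y+rh\max\|A''\|
\]
for $h\le|I_0|/2$, and we take $h\propto\epsilon^{1/(2p)}$. All these operations will be nested only a fixed number of times, so $p$ remains absolute.

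The first soft operators come from the random switches. With $u=1/(2\pi F)$ and $H_0=T+gV$, the unswitched evolution obeys $i\partial_\phi U_0=(uH_0+D)U_0$. By Eq.~(\ref{eps}) there is an $s'$ in the second half of $I$ for which $v(s)=U(s,s')\circ X$ satisfies
\[
\int_{I_0}\|v(s)-\Phi_rX\|_2^2\,ds\le K\epsilon^2 .
\]
On $I_0$ we have $\|v''\|_2\le Kn^4$. Compare the averages of $v$ over two consecutive intervals of length $h\le|I_0|/4$ next to $s$. They differ by $hv'(s)+O(n^4h^2)$, and each lies within $K\epsilon h^{-1/2}$ of $\Phi_rX$. Taking $h\propto\epsilon^{2/5}$ gives $\|v'(s)\|_2\le Kn^4\epsilon^{2/5}$.

Moving the switch inserts the difference of the two generators into the propagator. With $\bar u=1/(2\pi\bar F)$,
\begin{equation}\label{insert}
\|v'(s)\|_2=|u(s)-\bar u(s)|\;\big\|\cL_{H_0(s)}\big(U_0(s)\circ X\big)\big\|_2 .
\end{equation}
The last norm is therefore at most $Kn^4\epsilon^{2/5}$ on $I_0$.

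We remove $D$ by the rotation
\[
\Gamma(s)=e^{-i\sum_k\alpha_k(s)S_k^x},\qquad\alpha_k(s)=2\int_{s_0}^s\eta(k+\phi)\,d\phi,
\]
and write $\tilde A(s)=\Gamma^\dagger A\Gamma$. The operator $Y(s)=(\Gamma^\dagger U_0)\circ X$ satisfies $Y(s_0)=Y$ and $Y'(s)=-iu\cL_{\tilde H_0(s)}Y(s)$. By Eq.~(\ref{insert}), both $\cL_{\tilde H_0(s)}Y(s)$ and $Y(s)-Y$ have norm at most $Kn^4\epsilon^{2/5}$. Hence $\tilde H_0(s)$ is soft for $s\in I_0$.

In case (i) we can exchange the roles of $s$ and $s'$. This bounds $\cL_V(U_0(s)\circ X)$ along the same unswitched trajectory. Then $\tilde V(s)$ and $\tilde T(s)$ are separately soft.

\subsection{Resolution of single momenta}

Put $\tau_k^\pm=S_k^y\pm iS_k^z$, so that $[S_k^x,\tau^\pm_k]=\pm\tau_k^\pm$, $[\tau_k^+,\tau_k^-]=2S_k^x$, and
\begin{equation}\label{rot}
\tilde S_k^z=\frac{e^{i\alpha_k}\tau_k^+-e^{-i\alpha_k}\tau_k^-}{2i}.
\end{equation}
We first show that the three components of
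\begin{equation}
\bm B=\sum\nolimits_k\bm\omega_kS_k^x,\qquad\bm\omega_k=(1,\cos\ell k,\sin\ell k),
\end{equation}
are soft, with $\ell=1$ in case (i) and $\ell=2$ in case (ii).

In case (i), Eqs.~(\ref{mom}) and (\ref{rot}) give
\[
[\tilde T(s),\tilde T'(s)]=-2i\sum\nolimits_k(z^2\eta)(k+s)\,S^x_k .
\]
This is a trigonometric polynomial in $s$ of fixed degree. Each harmonic is a fixed linear combination of its values on $I_0$. The harmonics $0$ and $\pm1$ yield $\bm B$.

In case (ii), note that $\Gamma$ multiplies the modes $a_k\pm b_k$ by $e^{\mp i\alpha_k/2}$. Thus $\tilde H_0(s)=\sum_\psi e^{i\psi(s)}A_\psi$, a finite sum over distinct functions with $\psi(s_0)=0$. Each $\psi$ is a trigonometric polynomial plus a linear function of slope $m_1+2m_2C_0$. Hopping terms have $m_1=\pm1$ and $|m_2|\le1$. All other terms have $m_1=0$ and $|m_2|\le2$. For $0<|C_0|<1/6$ the slope determines the integers $m_1,m_2$.

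By Borel's theorem \cite{Borel}, exponentials of entire functions with nonconstant pairwise differences are linearly independent. Each $A_\psi$ is therefore a finite linear combination of values of $\tilde H_0$ on $I_0$. The list of possible $\psi$, and with it the coefficients, is independent of $N$ and $r$. If only $C_0$ is present, then $\alpha_k=2C_0(s-s_0)$ and the list is independent of $L$ as well. This is the only place where $K$ can acquire a dependence on $L$.

Summing the $A_\psi$ with $(m_1,m_2)=(1,\pm1)$ and using $J_a\ne J_b$, we find that $Z^\pm=\sum_ke^{ik}\tau_k^\pm$ are soft. The commutators $[Z^+,(Z^+)^\dagger]=2\sum_kS_k^x$ and $[Z^+,Z^-]=2\sum_ke^{2ik}S_k^x$ yield $\bm B$.

Now fix a momentum $j$. In case (ii) let $Z=Z^+$. In case (i) let $Z=\tilde T(s)$, with $s\in I_0$ chosen so that $|z(j+s)|\ge1/K$. This is possible because $\min_q\max_{s\in I_0}|z(q+s)|>0$. Conjugation by $e^{i\bm\theta\cdot\bm B}$ leaves $\nu_k$ fixed and multiplies $\tau_k^\pm$ by $e^{\pm i\bm\theta\cdot\bm\omega_k}$. The points $0,\pm\bm\omega_k$ have mutual distances at least $1/L$; for $\ell=2$ this uses that $L$ is odd.

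We can thus select one frequency, much as in the control of inhomogeneous spin ensembles \cite{LiKhaneja}. Fix a smooth function $\chi(\bm\omega)=\int d^3\theta\,\hat\chi(\bm\theta)e^{i\bm\theta\cdot\bm\omega}$, supported in the open unit ball, with $\chi(0)=1$. The integral
\begin{equation}
\int d^3\theta\;\hat\chi(\bm\theta)\,e^{-iL\bm\theta\cdot\bm\omega_j}\,e^{iL\bm\theta\cdot\bm B}Ze^{-iL\bm\theta\cdot\bm B}
\end{equation}
equals the $\tau_j^+$ term of $Z$. It is soft by Eq.~(\ref{rules}), since $\int|\hat\chi|(1+|\bm\theta|)<\infty$. Hence all components of every $\bm S_j$ are soft.

In case (i), subtracting the spin terms from $\tilde T(s)$ and using $J\ne0$ shows that $\sum_k\cos(k+s)\nu_k$ is soft for $s\in I_0$. By linear combination, so is $O_j=\sum_k\cos(k-j)\nu_k$.

\subsection{Resolution of Fock states}

Under the rotation $e^{i\theta\sum_kS_k^z}$, the only term of $\tilde H_0(s_0)=H_0(s_0)$ that acquires the phase $e^{2i\theta}$ is $gW_xQ/2$. A Fourier integral shows that $Q$ is soft.

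Next rotate $Q$ by $e^{2i(\theta S_j^z+\theta'S_k^z)}$, with $k\ne j$. Each factor $b_j^\dagger$ or $a_j$ in Eq.~(\ref{mom}) contributes $e^{i\theta}$. The component $e^{4i\theta}$ is $(S_j^+)^2/L$. The component $e^{2i(\theta+\theta')}$ is $4S_j^+S_k^+/L$, plus $(b_j^{\dagger2}a_k^2+b_k^{\dagger2}a_j^2)/L$ if $k=j+\pi$. These extra terms require even $L$, and hence case (i). There they are removed by $A\mapsto A-[O_j,[O_j,A]]/16$.

Commutators with single spins now make all $S_j^\alpha S_k^{\alpha'}$ soft, as well as
\begin{align*}
3(S_j^z)^2-\bm S_j^2&=\tfrac14[S_j^-,[S_j^-,(S_j^+)^2]],\\
\bm S_k^2S_j^z&=-i\sum\nolimits_\alpha[S_k^\alpha S_j^x,S_k^\alpha S_j^y].
\end{align*}

The integer-valued diagonal operators $\bm\xi=(2S_k^z,4\bm S_k^2)_{k\ne j}$ label the $j$-lines uniquely. For $\bm\theta\in[0,2\pi]^{2L-2}$, conjugation by $e^{i\bm\theta\cdot\bm\xi S_j^z}$ turns $S_j^+$ into $e^{i\bm\theta\cdot\bm\xi}S_j^+$. Let $P_\sigma$ project onto $S_j^z=\sigma$, with $2\sigma\in\{-N,\dots,N\}$. Conjugation by $e^{i\vartheta[3(S_j^z)^2-\bm S_j^2]}$ multiplies $S_j^+P_\sigma$ by $e^{3i(2\sigma+1)\vartheta}$. A Fourier integral over $\vartheta$ therefore shows that $A_{\sigma\bm\theta}=e^{i\bm\theta\cdot\bm\xi}S_j^+P_\sigma$ is soft. So are the diagonal operators
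\begin{align}
f_{j\sigma\bm\theta}&=[A_{\sigma\bm\theta},A_{\sigma\bm0}^\dagger]\nonumber\\
&=e^{i\bm\theta\cdot\bm\xi}\big[\bm S_j^2-\sigma(\sigma+1)\big](P_{\sigma+1}-P_\sigma).\label{f}
\end{align}
The bracket in the last line is at least $1$ on every line that contains both $\sigma$ and $\sigma+1$.

Assign to $|x_1\dots x_r\rangle\langle y_1\dots y_r|$ the \emph{weight} $w=\sum_i(\delta_{x_i}-\delta_{y_i})$, an integer-valued function on $\Omega$ with sum zero. This gives an orthogonal decomposition $Y=\sum_wY_w$. For diagonal $f$ we have $\cL_fY_w=w(f)Y_w$, where $w(f)=\sum_xw(x)f(x)$.

Call $w$ \emph{flat} if it is constant on each block. If $w$ is not flat, it differs at two neighboring states of some line. Distinct $j$-lines carry distinct characters $e^{i\bm\theta\cdot\bm\xi}$ in Eq.~(\ref{f}). By Parseval's identity, $\sum_{j,\sigma}\langle|w(f_{j\sigma\bm\theta})|^2\rangle_{\bm\theta}\ge1$, where the angular brackets denote the uniform average. The flat part $Y_\flat$ of $Y$ thus obeys
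\begin{equation}\label{flat}
\|Y-Y_\flat\|_2^2\le\sum_{j,\sigma}\big\langle\|f_{j\sigma\bm\theta}\|_Y^2\big\rangle_{\bm\theta}\le Kn^p\epsilon^{1/p}.
\end{equation}

Consider now the soft operator
\begin{equation}
R=L(Q+Q^\dagger)+\sum\nolimits_k(S_k^++S_k^-).
\end{equation}
Its diagonal vanishes and its nonzero entries are at least $1$. They define the edges $x\sim y$ of a graph $G$ on $\Omega$, with degrees at most $d=3L^3$. For $E_{xy}=|x\rangle\langle y|$ let
\begin{equation}
\cE(v)=\sum_{x\sim y}\|\cL_{E_{xy}}v\|_2^2,
\end{equation}
summed over ordered pairs.

The operator $\cL_{E_{xy}}Y_w$ has weight $w+\delta_x-\delta_y$. For flat $w$ and $x\ne y$ these weights are all different. Indeed, a coincidence would make $\delta_x+\delta_{y'}-\delta_y-\delta_{x'}$ flat. This function has at most two positive and two negative entries, whereas blocks have at least three elements. So it vanishes, which forces $x=x'$, $y=y'$ and $w=w'$. By orthogonality and Eq.~(\ref{flat}),
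\begin{align}
\cE(Y_\flat)&\le\|\cL_RY_\flat\|_2^2\nonumber\\
&\le\big(\|R\|_Y+2r\|R\|\|Y-Y_\flat\|_2\big)^2\le Kn^p\epsilon^{1/p}.\label{dirichlet}
\end{align}
A sum over exponentially many transitions has been bounded at polynomial cost.

\subsection{Diffusion over the Fock graph}

It remains to show that a small value of $\cE(v)$ forces $v$ to be nearly invariant. Write $\dist(v)$ for the distance from the invariant subspace. For $M\ge2$, in any unitary representation of $U(M)$ on which global phases act trivially, the generators satisfy
\begin{equation}\label{casimir}
\sum_{x,y=1}^M\|\cL_{E_{xy}}v\|_2^2\ge2M\dist(v)^2 .
\end{equation}
The left side is the quadratic Casimir form. For an integer highest weight $\Lambda\ne0$ with $\sum_i\Lambda_i=0$, its eigenvalue is $\sum_i\Lambda_i^2+\sum_{i<j}(\Lambda_i-\Lambda_j)\ge2+2(M-1)$. Casimir bounds were used for random circuits in Ref.~\cite{HLT}.

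We first bound the second-smallest eigenvalue $\lambda$ of the graph Laplacian of $G$. Let $y$ run over all momentum Fock states of $N-1$ atoms, with no constraint on the total momentum. Let $\iota y\in\Omega$ be obtained by adding a lower-band atom with the missing momentum. Each state has at most $L$ preimages under $\iota$. It either lies in the image or is one spin flip away from it.

For a function $h$ on $\Omega$, regard $h(\iota y)$ as a diagonal operator on the space of $N-1$ atoms. The mode transformations $U(2L)$ act irreducibly on that space, and the squared matrix elements of their generators are at most $N^2$. Equation~(\ref{casimir}), applied to their action by conjugation, gives a constant $\bar h$ with
\[
\sum_y|h(\iota y)-\bar h|^2\le N^2\sum_{y,y'}|h(\iota y)-h(\iota y')|^2,
\]
where $y'$ arises from $y$ by moving one atom.

The states $\iota y$ and $\iota y'$ differ by a momentum-conserving move of two atoms. They are joined by at most four edges of $G$: bring both atoms to the lower band, apply a term of $Q$, and flip them as required. The degrees and the numbers of preimages are polynomial, so each edge lies on polynomially many of these paths. Apply the Cauchy-Schwarz inequality along the paths \cite{DSC}, and along one further edge for states outside the image. This yields
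\[
\sum_x|h(x)-\bar h|^2\le Kn^p\sum_{x\sim x'}|h(x)-h(x')|^2 .
\]
Thus $G$ is connected and $\lambda\ge1/(Kn^p)$.

We now lift this classical bound to any operator $v$ on $\cH^{\otimes r}$:
\begin{equation}\label{lift}
\dist(v)\le\Big(\tfrac32+\pi r\sqrt{d/\lambda}\Big)\sqrt{\cE(v)} .
\end{equation}
The tool is the theorem of Caputo, Liggett and Richthammer \cite{CLR}. It states that, in every unitary representation of the permutations of $\Omega$, the operator $\sum_{\rm edges}[1-(xy)]$ is at least $\lambda$ on the complement of the invariant vectors. This theorem has been applied to symmetric circuits in Refs.~\cite{LZL,LiangZhu}, and analogues for unitary groups are studied in Ref.~\cite{AlonPuder}. The proof of Eq.~(\ref{lift}) has three steps.

First, $\cE$ is additive over weight components. A nonzero weight differs across some edge, and
\[
\|\cL_{E_{xy}}v_w\|_2^2-\|\cL_{E_{yx}}v_w\|_2^2=[w(y)-w(x)]\,\|v_w\|_2^2 .
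\]
Hence the zero-weight part $v_0$ obeys $\|v-v_0\|_2^2+\cE(v_0)\le\cE(v)$.

Second, diagonal unitaries fix $v_0$, so the transposition $(xy)$ acts on it like $\exp[\frac\pi2(E_{xy}-E_{yx})]$. Let $v_1$ be the average of $v_0$ over all permutations of $\Omega$. Then
\[
2\lambda\|v_0-v_1\|_2^2\le\sum_{\rm edges}\|(xy)\circ v_0-v_0\|_2^2\le\frac{\pi^2}2\cE(v_0).
\]

Third, $\|\cL_{E_{xy}}v_1\|_2$ vanishes for $x=y$ and takes the same value for all $x\ne y$. Since $G$ has at least $\cN-1$ edges, Eq.~(\ref{casimir}) with $M=\cN$ gives $\dist(v_1)^2\le\cE(v_1)/4$. Each $\cL_{E_{xy}}$ has $2r$ terms, and $\sum_{x\sim y}E_{yx}E_{xy}\le d$. It follows that $\cE(\cdot)\le4r^2d\|\cdot\|_2^2$, and so
\[
\sqrt{\cE(v_1)}\le\sqrt{\cE(v_0)}+2r\sqrt d\,\|v_0-v_1\|_2 .
\]
Adding $\|v-v_0\|_2$, $\|v_0-v_1\|_2$ and $\dist(v_1)$ proves Eq.~(\ref{lift}).

Finally, Eqs.~(\ref{flat}), (\ref{dirichlet}) and (\ref{lift}) combine to
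\[
1=\dist(Y)\le\|Y-Y_\flat\|_2+\dist(Y_\flat)\le Kn^p\epsilon^{1/p}.
\]
Thus $\epsilon$ is at least an inverse polynomial in $n$. This completes the proof of the theorem. \hfill$\square$

\section{Thermalization, entanglement and irreversibility}

Let $\mathcal U$ be the propagator of $m$ cycles, with
\begin{equation}\label{mstar}
m\ge m_*=\frac{4\ln\cN}{\gamma_2}.
\end{equation}
By the theorem, $m_*\le K(N+L)^p$. Take any unit vector of $\cH\otimes\cH$ and evolve it with $\mathcal U\otimes\mathcal U$. By Eq.~(\ref{decay}), the mean expectation value of an operator $A$ differs from its Haar value by at most $\|A\|_2\,\cN^{-4}$. For two copies of a state $\psi_0$, the Haar average is $(1+\mathbb S)/[\cN(\cN+1)]$, where $\mathbb S$ swaps the copies. All statements below hold for every $\psi_0$, and we write $\psi=\mathcal U\psi_0$.

For an observable $O$, let $O_{\rm mc}=\tr O/\cN$ be its microcanonical average over the whole Floquet zone, and let $\sigma_O^2=\tr(O-O_{\rm mc})^2/\cN$. The choice $A=(O-O_{\rm mc})^{\otimes2}$ gives
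\begin{equation}\label{therm}
\Ex\big(\langle\psi|O|\psi\rangle-O_{\rm mc}\big)^2\le\frac{\sigma_O^2}{\cN+1}+\frac{\sigma_O^2}{\cN^3}\le\frac{\sigma_O^2}{\cN}.
\end{equation}
Hence a single realization of the protocol, whose state remains pure, thermalizes $O$ with high probability. At fixed filling the error is exponentially small in the size.

Reference~\cite{PMW14} followed $M=\sum_ln_l^b$, $\theta_\beta=\frac12\sum_l\beta_l^{\dagger2}\beta_l^2$ and $\theta_x=2\sum_ln_l^an_l^b$. For coprime $N$ and $L$, translations act freely on the site Fock states. The averages are then uniform over all occupations of the $2L$ modes. For two different modes, $\langle n_in_j\rangle=\frac12\langle n_i(n_i-1)\rangle=N(N-1)/[2L(2L+1)]$, and so
\begin{equation}
M_{\rm mc}=\frac N2,\qquad\theta_{x,\rm mc}=2\theta_{\beta,\rm mc}=\frac{N(N-1)}{2L+1}.
\end{equation}

Delocalization follows from $A=\sum_i|ii\rangle\langle ii|$, in any fixed basis such as the Fock or a Floquet basis. The inverse participation ratio ${\rm IPR}=\sum_i|\langle i|\psi\rangle|^4$ and the Shannon entropy $S_{\rm sh}\ge-\ln{\rm IPR}$ obey
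\begin{equation}\label{ipr}
\Big|\Ex\,{\rm IPR}-\frac2{\cN+1}\Big|\le\frac1{\cN^3},\qquad\Ex\,S_{\rm sh}\ge\ln\frac\cN2 ,
\end{equation}
the latter by Jensen's inequality.

For the entanglement of the bands, decompose $\cH=\bigoplus_c\cH^a_c\otimes\cH^b_c$. Here $c$ lists the atom number and momentum of the upper band, and the factors have dimensions $d_c^a$ and $d_c^b$. Let $A$ be the swap of the lower bands of two copies, compressed to $\cH\otimes\cH$. Then $\tr A=\sum_cd_c^a(d_c^b)^2$ and $\tr A\mathbb S=\sum_c(d_c^a)^2d_c^b$. Up to an error $\cN^{-3}$, the purity of the reduced state $\rho^a$ is
\begin{equation}\label{purity}
\Ex\tr(\rho^a)^2=\frac{\sum_cd_c^ad_c^b\,(d_c^a+d_c^b)}{\cN(\cN+1)},
\end{equation}
which is Lubkin's formula \cite{Lubkin} resolved by symmetry sectors.

Equation~(\ref{purity}) corrects Ref.~\cite{PMW14}, where the purity is identified with the IPR in the translationally invariant Fock basis. That identification treats the upper-band parts of different basis states as orthogonal, which they need not be. Take $N=7$, $L=5$ and $\kappa=0$, so that $\cN=2288$. The dimension pairs are $(66,1)$, five times $(42,1)$, $(26,3)$, four times $(25,3)$, five times $(14,7)$, and their mirror images. The Schmidt rank is at most $112$, so no state has a purity below $1/112$. The equilibrium value is $68808/(2288\cdot2289)\approx0.0131$, about fifteen times the IPR of Eq.~(\ref{ipr}).

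To test reversibility, replay the recorded force and interaction strength in reverse order, with the same switches. Take $\kappa=0$, where the translationally invariant Fock basis is real. In it $V$ is real, $T(\phi)^{\mathsf T}=T(-\phi)$ and $D(\phi)^{\mathsf T}=D(-\phi)$. Since $m\Theta$ is a multiple of $2\pi$, the replay has the propagator $\mathcal U^{\mathsf T}$. The return amplitude is
\[
\langle\psi_0|\mathcal U^{\mathsf T}\mathcal U|\psi_0\rangle=\sum\nolimits_i\langle ii|\,\mathcal U\otimes\mathcal U\,|\psi_0^*\otimes\psi_0\rangle .
\]
The vector $\psi_0^*\otimes\psi_0$ has probability $(1+|\langle\psi_0^*|\psi_0\rangle|^2)/2$ in the symmetric subspace, whose dimension is $\cN(\cN+1)/2$. With $A=\sum_{i,j}|ii\rangle\langle jj|$ we find, again up to $\cN^{-3}$,
\begin{equation}
\Ex\,\big|\langle\psi_0|\mathcal U^{\mathsf T}\mathcal U|\psi_0\rangle\big|^2=\frac{1+|\langle\psi_0^*|\psi_0\rangle|^2}{\cN+1}.
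\end{equation}
The mean echo thus exceeds that of a random state by at most the factor of two familiar from coherent backscattering.

Finally, the number of cycles must grow at least as a power of the size. Let $N$ and $L$ be coprime and put $\varrho=N^{-1}\sum_le^{2\pi il/L}(n_l^a+n_l^b)$. This operator commutes with $V$, and its commutators with $T$ and $D$ have norm $O(1/L)$. So $\langle\varrho^\dagger\varrho\rangle$ changes by $O(1/L)$ per cycle. It equals $1$ in a translationally invariant Fock state with all atoms on one site. Its microcanonical value is
\[
\frac1N+\frac{N-1}{N(2L+1)}<\frac23 .
\]
At least of order $L$ cycles are therefore needed. In particular, no single sweep of size-independent duration and amplitude can thermalize all initial states of a large system.

\section{Conclusions}

Repeated sweeps with random switching instants drive the two-band Bose-Hubbard system to infinite-temperature equilibrium in polynomial time. This holds for every initial state, every observable and any nonzero interaction. It requires neither spectral chaos nor the eigenstate thermalization hypothesis. It extends to all moments of the propagator, so uniform fields generate approximate unitary designs efficiently within a momentum sector.

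The result has limits. It does not treat a single deterministic sweep, or the Floquet eigenstates at constant force. The exponent $p$ produced by the proof is large and has not been optimized, and the benefit of crossing a resonance is hidden in $K$. When the force is the only control and off-site couplings are present, our bound is polynomial in $N$ and $r$ at fixed $L$, and its dependence on $L$ remains open.

\end{document}
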